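\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\ft{\mathfrak t}
\def\fb{\mathfrak b}\def\fd{\mathfrak d}\def\fl{\mathfrak l}
\def\fq{\mathfrak q}\def\fs{\mathfrak s}\def\fc{\mathfrak c}
\def\fa{\mathfrak a}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cB{\mathcal B}\def\cL{\mathcal L}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\Aff{\mathbb A}
\def\pist{\pi_{\rm st}}
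\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Frobenius splittings of Poisson homogeneous spaces]{On Poisson $T$-Pfaffians and Frobenius splittings of Poisson homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, equipped with the standard Poisson structure, and let $T$ be the corresponding maximal torus. Peng and Yu showed that for $p>3$ the basic affine space is Frobenius split by its Poisson $T$-Pfaffian. We prove the same for every Poisson homogeneous space $G/H$. We assume only that $p\neq2$, and that $p\ne3$ if $G$ has a factor of type $G_2$, and we show that this condition is necessary. The compatibly split subvarieties are exactly the $T$-Poisson subvarieties. Each of them is normal and Cohen--Macaulay, and is split by its own Poisson $T$-Pfaffian.
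\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let $(X,\pi)$ be a non-singular Poisson variety on which a torus $T$ acts by Poisson automorphisms. A Poisson $T$-Pfaffian is a non-zero anti-canonical section obtained by wedging the top divided power of $\pi$ with generating vector fields of $T$ (see \cite{LM,PY}). In characteristic $p>0$, its $(p-1)$-th power is a natural candidate for a Frobenius splitting of $X$ in the sense of Mehta and Ramanathan \cite{MR}. Peng and Yu proved in \cite[Theorem E]{PY} that, for $G$ simply-connected semi-simple and $p>3$, the basic affine space $G/U$ with its standard Poisson structure has a unique Poisson $T$-Pfaffian up to scalars, and that this section does split $G/U$. They treated $G/B$ and the Bott--Samelson varieties on the way. They also showed in \cite[Theorem D]{PY} that the compatibly split subvarieties of such a splitting are $T$-Poisson.

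The space $G/U$ is one of many Poisson homogeneous spaces of $G$. Others are $G$ itself, the partial flag varieties, the spaces studied in \cite{LYu}, symmetric spaces and twisted conjugacy classes. Over $\CC$ they are described by Lagrangian subalgebras \cite{Dr,Ka}, and their $T$-leaves are studied in \cite{EL,LYa}. Splittings adapted to the $T$-leaves are known for some families. The subvarieties compatible with the standard splitting of $G/B$ are the Richardson varieties, and for $G/P$ they are the projected Richardson varieties \cite{Ha,KLS}. Recently Bao and Song \cite{BS} split symmetric spaces in odd characteristic compatibly with the closures of their double Bruhat cells. On the other hand, a Pfaffian need not give a splitting: for moduli spaces over a Poisson surface, Peng \cite{Pe} shows that this depends on a Hasse invariant.

In this paper we extend \cite[Theorem E]{PY} from $G/U$ to all Poisson homogeneous spaces, in the largest possible range of characteristics, and we prove the converse of \cite[Theorem D]{PY} for these spaces. The proof in \cite{PY} is a computation in log-canonical coordinates. We use neither coordinates of this kind nor a classification. Instead we apply the Cartier operator to the symplectic forms on the leaves.

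\subsection{Poisson geometry of $(G/H,\pi)$}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are irreducible and subvarieties are closed. Let $G$ be a connected reductive group over $k$ which is not a torus, let $B,B_-$ be opposite Borel subgroups, and let $T=B\cap B_-$. Let $\Gamma$ be the set of simple roots. Lie algebras are denoted by gothic letters. Fix Chevalley root vectors $e_\alpha$, with $[e_\alpha,e_{-\alpha}]=h_\alpha$, and the corresponding root subgroups $U_\alpha=\{u_\alpha(z)\}$.

Fix a scalar product on the span of the roots, invariant under the Weyl group, for which all $d_\alpha=\la\alpha,\alpha\ra/2$ are integers. The standard Poisson structure on $G$ is
\[
\pist(g)=l_g\Lambda-r_g\Lambda,\qquad \Lambda=\sum_{\alpha>0}d_\alpha\,e_{-\alpha}\wedge e_\alpha .
\]
Our condition on the characteristic is
\begin{equation}\tag{$*$}
p\nmid\la\alpha,\alpha\ra\quad\text{for every root }\alpha .
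\end{equation}
In the usual normalization, where $d_\alpha=1$ for the short roots of each simple factor, $(*)$ says that $p\ne2$, and that $p\ne3$ if $G$ has a factor of type $G_2$.

\begin{definition}
A \emph{Poisson homogeneous space} of $G$ is a quotient $X=G/H$ by a closed reduced subgroup $H$, not necessarily connected, with a Poisson structure $\pi$ such that the action map $(G,\pist)\times(X,\pi)\to(X,\pi)$ is Poisson. A \emph{$T$-Poisson subvariety} is a $T$-stable subvariety $Y\subset X$ whose ideal sheaf is a Poisson ideal.
\end{definition}

\begin{definition}[\cite{PY}]
Let $Y$ be a $T$-Poisson subvariety on which $\pi$ has generic rank $2r$. A \emph{Poisson $T$-Pfaffian} of $Y$ is a non-zero anti-canonical section on the smooth locus $Y_{\rm reg}$ of the form
\[
\pi^{[r]}\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_m},\qquad h_i\in\ft .
\]
Here $\pi^{[r]}$ is the divided power and $\partial_h$ is the vector field generated by $h$.
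\end{definition}

\begin{thmA}
Assume $(*)$, and let $(X,\pi)$ be a Poisson homogeneous space of $G$. Then every $T$-Poisson subvariety of $X$, including $X$ itself, has a Poisson $T$-Pfaffian, unique up to a scalar.
\end{thmA}

The condition $(*)$ cannot be weakened.

\begin{thmB}
If $p$ divides $\la\alpha,\alpha\ra$ for some root $\alpha$, then $(G,\pist)$, with $T$ acting by left translation, has no Poisson $T$-Pfaffian. If moreover $\alpha$ belongs to a simple factor of rank at least two, then $G/U$ and $G/B$, with the projections of $\pist$, have none either.
\end{thmB}

The proof of Theorem A, combined with a theorem of Brion \cite{Br}, also controls singularities.

\begin{thmC}
Assume $(*)$. Every $T$-Poisson subvariety of a Poisson homogeneous space of $G$ is normal and Cohen--Macaulay.
\end{thmC}

For the double Bruhat varieties of symmetric spaces, \cite{BS} proves the stronger property of strong $F$-regularity. We do not prove that property in general.

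\subsection{Two-forms fixed by the Cartier operator}
\begin{definition}
Let $p$ be odd. A \emph{quadratic group} is a connected reductive group $D$ with a non-degenerate $\Ad$-invariant symmetric bilinear form $\la\,,\ra_\fd$ on $\fd$ which takes values in $\FF_p$ on the differentials of the cocharacters of a maximal torus.
\end{definition}

For a commutative $k$-algebra $A$ and $x,y\in D(A)$, put
\[
c(x,y)=\tfrac12\la x^{-1}dx\wedge dy\,y^{-1}\ra_\fd\in\Omega^2_A .
\]
Forms of this shape describe symplectic leaves in Poisson Lie theory; see \cite{AM}. Let $D_1$ be the Frobenius kernel of $D$ and let $C^{-1}$ be the inverse Cartier operator.

\begin{thmD}
Let $D$ be a quadratic group, and let $L,L',L''$ be closed subgroup schemes of $D_1$ with isotropic Lie algebras. If $x\in L(A)$, $y\in L'(A)$ and $xy\in L''(A)$, then $c(x,y)$ is closed and its de Rham class is $C^{-1}(c(x,y))$.
\end{thmD}

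The proof uses a de Rham version of the central extension of $D$ by $K_2$, due to Steinberg and Matsumoto \cite{Ma}; see also \cite{BD}. The idea that symplectic forms in Lie theory come from $K_2$ is taken from Fock and Goncharov \cite{FG}.

\subsection{Frobenius splittings of $G/H$ via Poisson $T$-Pfaffians}
For an anti-canonical section $\sigma$ on a non-singular variety, let $\phi_\sigma:F_*\cO\to\cO$ be the map defined by $\sigma^{p-1}$ (see \S\ref{forms}). It is a Frobenius splitting if $\phi_\sigma(1)=1$. Our main result is the following.

\begin{thmE}
Assume $(*)$, and let $(X,\pi)$ be any Poisson homogeneous space of $G$. The Poisson $T$-Pfaffian $\sigma$ of $X$ can be scaled so that the following hold.
\begin{enumerate}
\item $\phi_\sigma$ is a Frobenius splitting of $X$. It is $B$-canonical and $B_-$-canonical.
\item A subvariety of $X$ is compatibly split by $\phi_\sigma$ if and only if it is $T$-Poisson.
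\item The splitting induced on a $T$-Poisson subvariety $Y$ is given on $Y_{\rm reg}$ by a Poisson $T$-Pfaffian of $Y$.
\end{enumerate}
\end{thmE}

In particular, $X$ has finitely many $T$-Poisson subvarieties and their scheme-theoretic intersections are reduced.

\begin{remark}
Let $G$ be simply-connected semi-simple, with the usual normalization. Theorems B and E decide in which characteristics the conclusion of \cite[Theorem E]{PY} holds, except when $p=2$ and $G=SL_2^m$. In that case it holds, because $G/U=(\Aff^2\setminus0)^m$ and $\pi=\sum_ix_iy_i\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial y_i}$.
\end{remark}

\section{Poisson geometry of $(G/H,\pi)$}

\subsection{Basics on Poisson $T$-Pfaffians}
Until \S\ref{drinfeld} the characteristic is arbitrary. For a bivector field $\pi$ we write $\pi^\sharp\theta=\iota_\theta\pi$, $\pi(\theta,\theta')=\theta'(\pi^\sharp\theta)$, and $V_f=\pi^\sharp df$. Put $e^\pi=\sum_a\pi^{[a]}$. If $\pi=\sum v_i\wedge v_i'$, then $e^\pi=\prod(1+v_i\wedge v_i')$. Hence
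\[
e^{\pi+\pi'}=e^\pi\wedge e^{\pi'},\qquad \iota_\theta e^\pi=\pi^\sharp\theta\wedge e^\pi,\qquad \cL_Ve^\pi=\cL_V\pi\wedge e^\pi ,
\]
where $\cL_V$ is the Lie derivative.

Let $X=G/H$. For $x\in X$ let $\rho_x:\fg\to T_xX$ be the differential of the orbit map. It is surjective. Put $\partial_a(x)=\rho_x(a)$ for $a\in\fg$, and extend multiplicatively to define $\partial_w$ for $w\in\wedge\fg$. Then $g_*\partial_w=\partial_{\Ad_gw}$ and $[\partial_a,\partial_b]=-\partial_{[a,b]}$. The action map is Poisson exactly when
\[
\pi(gx)=g_*\pi(x)+g_*\partial_\Lambda(x)-\partial_\Lambda(gx)
\]
for all $g$ and $x$, that is, when
\begin{equation}\label{inv}
P:=\pi+\partial_\Lambda\ \text{ is $G$-invariant.}
\end{equation}
From now on $(X,\pi)$ is a Poisson homogeneous space. By \eqref{inv}, $T$ preserves $\pi$.

A $T$-stable subvariety $Y$ is $T$-Poisson if and only if $\pi(y)\in\wedge^2T_yY$ for all $y\in Y$, and it suffices to check this on a dense subset. For such $Y$ and $w\in\wedge\ft$, let $\sigma_Y(w)$ be the component of degree $\dim Y$ of $e^\pi\wedge\partial_w$, restricted to $Y_{\rm reg}$. Put
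\[
\cP(Y)=\cP(Y,\pi)=\{\sigma_Y(w):w\in\wedge\ft\}.
\]
This vector space contains all Poisson $T$-Pfaffians of $Y$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Some element of $\cP(Y)$ is non-zero at $y\in Y_{\rm reg}$ if and only if $\im\pi^\sharp_y+\rho_y(\ft)=T_yY$. If $\cP(Y)\ne0$, then $Y$ has a Poisson $T$-Pfaffian.
\item The elements of $\cP(X)$ are invariant under $T$ and under all local Hamiltonian vector fields.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value $\sigma_Y(w)(y)$ lies in the exterior algebra of $\im\pi_y^\sharp+\rho_y(\ft)$. Conversely, if $\pi$ has rank $2r$ at $y$, then $\pi^{[r]}(y)$ spans $\wedge^{2r}\im\pi_y^\sharp$. This gives the first assertion. For the second, take $y$ general.

(2) Invariance under $T$ is clear. Let $(h_i)$ be a basis of $\ft$, let $\iota_i$ be the dual contractions of $\wedge\ft$, and put $f_i=\partial_{h_i}f$. Since $[V_f,\partial_{h_i}]=-V_{f_i}$,
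\[
\cL_{V_f}(e^\pi\wedge\partial_w)=-\sum_ie^\pi\wedge V_{f_i}\wedge\partial_{\iota_iw}
=-\sum_i\iota_{df_i}(e^\pi\wedge\partial_{\iota_iw}).
\]
The second equality holds because $\partial_{h_j}f_i$ is symmetric in $i,j$, while $\iota_j\iota_i$ is alternating. A contraction has no component of top degree.
\end{proof}

\subsection{The action of the simple root subgroups}
For $\alpha\in\Gamma$ and $\beta=\pm\alpha$, define an operator on $\wedge\ft$ by
\[
\gamma_\beta w=d_\alpha h_\alpha\wedge w-\iota_\beta w .
\]
This is a Clifford multiplication, as in the pure spinor formalism of \cite{ABM}. We have
\begin{equation}\label{square}
\gamma_\beta^2=-d_\alpha\beta(h_\alpha)=\mp\la\alpha,\alpha\ra .
\end{equation}
So $(*)$ holds exactly when all the $\gamma_\beta$ are invertible.

\begin{lemma}\label{linear}
For $u=u_\beta(z)$ and $w\in\wedge\ft$ one has $u_*\pi=\pi+zd_\alpha\partial_{e_\beta}\wedge\partial_{h_\alpha}$ and
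\[
u_*(e^\pi\wedge\partial_w)=e^\pi\wedge\partial_w+z\,\partial_{e_\beta}\wedge e^\pi\wedge\partial_{\gamma_\beta w}.
\]
\end{lemma}

\begin{proof}
We claim that $\Ad_u\Lambda=\Lambda+zd_\alpha h_\alpha\wedge e_\beta$. This is an identity over $\ZZ$, so we may check it over $\QQ$. There we use an invariant form with $\la e_\delta,e_{-\delta}\ra=1/d_\delta$ to view $\Lambda-d_\alpha e_{-\alpha}\wedge e_\alpha$ as an operator. It is $0$ on the Levi subalgebra attached to $\alpha$ and $\pm1$ on the nilradicals of the two corresponding parabolic subalgebras, so it commutes with $\Ad_u$. The claim is now a computation in $\mathfrak{sl}_2$.

By \eqref{inv} we get the formula for $u_*\pi$. Also $\Ad_uw=w-z\,e_\beta\wedge\iota_\beta w$. Thus
\[
u_*(e^\pi\wedge\partial_w)=e^\pi\wedge(1+zd_\alpha\partial_{e_\beta}\wedge\partial_{h_\alpha})\wedge(\partial_w-z\,\partial_{e_\beta}\wedge\partial_{\iota_\beta w}),
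\]
and the term in $z^2$ vanishes.
\end{proof}

\begin{lemma}\label{ratio}
Let $\pi,\pi'$ both make $X$ a Poisson homogeneous space, and let $\sigma\in\cP(X,\pi)$ and $0\ne\sigma'\in\cP(X,\pi')$. If $d(\sigma/\sigma')=0$, then $\sigma/\sigma'$ is constant. Consequently $\dim\cP(X)\le1$.
\end{lemma}

\begin{proof}
Let $f=\sigma/\sigma'$, $\beta\in\pm\Gamma$, and let $x$ be a point with $\sigma'(x)\neq0$. By Lemma \ref{linear}, $f(u_\beta(z)x)$ is a quotient of two polynomials of degree at most one in $z$. Its derivative is zero, so it is constant. Hence $f$ is invariant under $T$ and the $U_\beta$, which generate $G$. If $\pi=\pi'$, then $df=0$ holds automatically by Lemma \ref{basic}.
\end{proof}

If $Y\ne X$ is a $T$-stable subvariety, then some $U_\beta$ with $\beta\in\pm\Gamma$ does not preserve $Y$. The next lemma therefore allows induction on the codimension.

\begin{lemma}\label{raise}
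Let $Y$ be a $T$-Poisson subvariety not stable under $U_\beta$, where $\beta\in\pm\Gamma$.
\begin{enumerate}
\item $Y'=\overline{U_\beta Y}$ is a $T$-Poisson subvariety of dimension $\dim Y+1$. If $\sigma_Y(\gamma_\beta w)=0$, then $\sigma_{Y'}(w)=0$.
\item Suppose $\cP(Y')\ne0$. There is a dense open $Y^\circ\subset Y_{\rm reg}$ such that
\[
\mu:\Aff^1\times Y^\circ\to Y',\qquad (z,y)\mapsto u_\beta(z)y,
\]
is an open immersion, and $\mu^*\sigma_{Y'}(w)=-z\frac{\partial}{\partial z}\wedge\sigma_Y(\gamma_\beta w)$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $Y'$ is stable under $TU_\beta$ and has the stated dimension. For $y\in Y$ and $u=u_\beta(z)$, Lemma \ref{linear} applied to $u^{-1}$ gives
\[
\pi(uy)=u_*\big(\pi(y)-zd_\alpha\partial_{e_\beta}(y)\wedge\partial_{h_\alpha}(y)\big)\in\wedge^2T_{uy}Y' .
\]
So $Y'$ is $T$-Poisson. Its smooth locus is $U_\beta$-stable and therefore meets $Y$. Start with $Y^\circ=Y_{\rm reg}\cap Y'_{\rm reg}$. For $y\in Y^\circ$, the element $(e^\pi\wedge\partial_w)(y)\in\wedge T_yY$ has no component of degree $\dim Y'$. Lemma \ref{linear} applied to $u^{-1}$ then gives
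\begin{equation}\label{residue}
\sigma_{Y'}(w)(\mu(z,y))=-d\mu\Big(z\frac{\partial}{\partial z}\wedge\sigma_Y(\gamma_\beta w)(y)\Big).
\end{equation}
As $\mu$ is dominant, this proves (1).

Now fix $w$ with $\sigma_{Y'}(w)\ne0$. By \eqref{residue}, $\mu$ is \'etale somewhere, and its \'etale locus is stable under translation in $z$. Shrink $Y^\circ$ so that $\mu$ is \'etale and $\sigma_Y(\gamma_\beta w)$ has no zero on $Y^\circ$. Then $\sigma_{Y'}(w)$ vanishes at $\mu(z,y)$ if and only if $z=0$. If $\mu(z,y)=\mu(z',y')$, then $\mu(z-z',y)=\mu(0,y')$, so $z=z'$ and $y=y'$. Thus $\mu$ is \'etale and injective, which proves (2).
\end{proof}

\subsection{Drinfeld subalgebras}\label{drinfeld}
When we say that our group $G$ is quadratic, we also require that $\la e_\alpha,e_{-\alpha}\ra_\fg=1/d_\alpha$ for all $\alpha$. For a torus $S$ with coordinates $t_i$, put $\sigma_S=\bigwedge_it_i\frac{\partial}{\partial t_i}$.

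\begin{lemma}\label{enlarge}
Assume $(*)$. There is a torus $S$ such that $(S\times X,(0,\pi))$ is a Poisson homogeneous space of a quadratic group $\widetilde G$ with the same root system as $G$, and $\cP(S\times X)=\sigma_S\wedge\cP(X)$.
\end{lemma}

\begin{proof}
Let $G_{\rm sc}$ be the simply-connected cover of the derived group. The multiplication map $G_{\rm sc}\rtimes T\to G$ is surjective and its kernel is a central torus. Replacing $G$ by $G_{\rm sc}\rtimes T$ changes neither $(X,\pi)$ nor $\cP(X)$, and the stabilizer stays reduced. So we may assume that the coroot lattice is a direct summand of $X_*(T)$. Then there is a symmetric $\ZZ_{(p)}$-valued form $(\,,)$ on $X_*(T)$ with $(\alpha^\vee,y)=\alpha(y)/d_\alpha$: take it to be zero on a complement of the coroot lattice.

Let $S$ be the torus with $X_*(S)=X^*(T)$. Let it act on $G$ through the adjoint torus, so that $\lambda\in X_*(S)$ acts on $e_\alpha$ with weight $d_\alpha\lambda(\alpha^\vee)$. This is possible because $d_\alpha\alpha^\vee$ is linear in $\alpha$. Put $\widetilde G=S\ltimes G$, with maximal torus $S\times T$. On its cocharacter lattice consider the form
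\[
\la(\lambda,y),(\lambda',y')\ra=(y,y')+\lambda(y')+\lambda'(y).
\]
It is unimodular over $\ZZ_{(p)}$, and $\la\alpha^\vee,v\ra=\alpha(v)/d_\alpha$ for all cocharacters $v$. Together with $\la e_\alpha,e_{-\alpha}\ra=1/d_\alpha$ it defines a unimodular form on the Lie algebra of the split $\ZZ_{(p)}$-model of $\widetilde G$. This form is invariant over $\QQ$, hence over $\ZZ_{(p)}$ and over $k$. So $\widetilde G$ is quadratic.

The map $(s,gH)\mapsto sgH$ identifies $S\times X$ with $\widetilde G/H$, and $S\times T$ acts factorwise. Extend $P$ to a $\widetilde G$-invariant bivector field $\widetilde P$. Then $\widetilde P-\partial_\Lambda$ is $S$-invariant and equals $\pi$ along $\{1\}\times X$, so it is $(0,\pi)$. Both assertions follow.
\end{proof}

For the rest of this subsection, let $G$ be quadratic, and identify $\fg^*$ with $\fg$. Then $R=\Lambda^\sharp$ is $0$ on $\ft$ and $\pm1$ on $e_{\pm\alpha}$ for $\alpha>0$. The group $D=G\times G$ is quadratic for
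\[
\la(a,a'),(b,b')\ra_\fd=\tfrac12\big(\la a,b\ra_\fg-\la a',b'\ra_\fg\big).
\]
Embed $G$ in $D$ diagonally, and put $j(\xi)=(R\xi+\xi,R\xi-\xi)$. The image $j(\fg)$ is the Lie algebra of the group of pairs in $B_D=B\times B_-$ whose $T$-components are inverse to each other. Both $\fg$ and $j(\fg)$ are restricted Lagrangian subalgebras of $\fd$, and
\[
\fd=\fg\oplus j(\fg),\qquad \fb_D=\ft\oplus j(\fg),\qquad\la a,j(\xi)\ra_\fd=\la a,\xi\ra_\fg .
\]
For any bivector field $\pi$ satisfying \eqref{inv} and $x\in X$, put
\begin{align*}
\fl_x&=\{a+j(\rho_x^*\theta):\ a\in\fg,\ \theta\in T_x^*X,\ \rho_x(a)=\pi^\sharp\theta\}\\
&=\{(a+\rho_x^*\theta,\,a-\rho_x^*\theta):\ a\in\fg,\ \theta\in T_x^*X,\ \rho_x(a)=P^\sharp\theta\}.
\end{align*}
By the second description, the $\fl_x$ form a $G$-equivariant subbundle of $X\times\fd$. The next lemma is Drinfeld's theorem \cite{Dr}. We include a proof which is valid over $k$.

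\begin{lemma}\label{dr}
The map $\pi\mapsto\fl_{eH}$ is a bijection from the bivector fields satisfying \eqref{inv} to the $H$-stable Lagrangian subspaces $\fl\subset\fd$ with $\fl\cap\fg=\fh$. The field $\pi$ is Poisson if and only if $\fl$ is a subalgebra.
\end{lemma}

\begin{proof}
Writing elements of $\fd$ as $(a+\xi,a-\xi)$ identifies $\fd$ with $\fg\oplus\fg^*$ with its natural pairing. Lagrangian subspaces meeting $\fg$ in $\fh$ then correspond to elements $P(eH)\in\wedge^2(\fg/\fh)$. This gives the bijection.

The space $\fl_x$ is a subalgebra if and only if the alternating form $\la[s_1,s_2],s_3\ra_\fd$ vanishes on it. It does vanish when some $s_i$ lies in $\fl_x\cap\fg$, because the stabilizer of $x$ preserves $\fl_x$. For functions $f_1,f_2,f_3$ near $x$, put $\xi_i=\rho_x^*df_i$ and choose $a_i\in\fg$ with $s_i=a_i+j(\xi_i)\in\fl_x$. Since $\cL_{\partial_a}\pi=\partial_{\ad_a\Lambda}$, we have at $x$
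\begin{align*}
\{f_1,\{f_2,f_3\}\}&=\partial_{a_1}\{f_2,f_3\}\\
&=\partial_{a_2}\partial_{a_1}f_3-\partial_{a_3}\partial_{a_1}f_2+\la a_1,[R\xi_2,\xi_3]+[\xi_2,R\xi_3]\ra_\fg .
\end{align*}
The sum over cyclic permutations is
\[
\sum_{\rm cyc}\Big(\la[a_1,a_2],j(\xi_3)\ra_\fd+\la a_1,[j(\xi_2),j(\xi_3)]\ra_\fd\Big)=\la[s_1,s_2],s_3\ra_\fd .\qedhere
\]
\end{proof}

We call the $\fl_x$ the \emph{Drinfeld subalgebras} of $(X,\pi)$.

\begin{example}
Let $\vartheta$ be an automorphism of $G$ which preserves the form and has a smooth fixed point scheme $H$. The graph of $d\vartheta$ makes $G/H$ a Poisson homogeneous space. This is how symmetric spaces and twisted conjugacy classes arise; compare \cite{EL}.
\end{example}

Define $\varpi_x:\fd\to T_xX$ by $\varpi_x(a+j(\xi))=\rho_x(a)$. Then
\begin{equation}\label{proj}
\varpi_x(\fl_x)=\im\pi_x^\sharp,\qquad\varpi_x(\fb_D)=\rho_x(\ft).
\end{equation}

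\begin{lemma}\label{open}
There is a point $x\in X$ with $\fl_x+\fb_D=\fd$.
\end{lemma}

\begin{proof}
Let $\fl=\fl_{eH}$. The closure of the $D$-orbit of $\fl$ in the Grassmannian contains a point $\fl_0$ fixed by the Borel subgroup $B_-\times B$ opposite to $B_D$. Being Lagrangian and stable under $T\times T$, the space $\fl_0$ contains exactly one of $e_\delta,e_{-\delta}$ for each root $\delta$ of $B_D$. If it contained $e_\delta$, it would also contain $[e_{-\delta},[e_{-\delta},e_\delta]]=-2e_{-\delta}$. So it contains $e_{-\delta}$, and $\fl_0+\fb_D=\fd$.

Therefore the open set $\{g\in D:\Ad_g\fl+\fb_D=\fd\}$ is non-empty. It is stable under left multiplication by $B_D$, and $B_DG$ is dense in $D$, so it meets $G$.
\end{proof}

\subsection{Proof of Theorem A}
If $G$ is quadratic, then $\cP(X)\ne0$ by Lemma \ref{open}, \eqref{proj} and Lemma \ref{basic}(1). By Lemma \ref{enlarge} this holds whenever $(*)$ does. So $\dim\cP(X)=1$ by Lemma \ref{ratio}.

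Let $Y\neq X$ be $T$-Poisson, and choose $\beta$ and $Y'$ as in Lemma \ref{raise}. By induction $\dim\cP(Y')=1$. Since $\gamma_\beta$ is invertible, Lemma \ref{raise}(2) gives
\begin{equation}\label{PY}
\mu^*\cP(Y')=z\frac{\partial}{\partial z}\wedge\cP(Y).
\end{equation}
Hence $\dim\cP(Y)=1$, and Lemma \ref{basic}(1) finishes the proof.\qed

\subsection{Proof of Theorem B}
We may assume that $\alpha$ is simple. As $2d_\alpha=0$ in $k$, we have $\gamma_\alpha=-\gamma_{-\alpha}$, and $\gamma_{-\alpha}^2=0$ by \eqref{square}. For $\alpha'\in\Gamma$,
\[
\gamma_{-\alpha}\gamma_{-\alpha'}+\gamma_{-\alpha'}\gamma_{-\alpha}=2\la\alpha,\alpha'\ra=2d_\alpha\alpha'(h_\alpha)=0 .
\]
Thus $\gamma_{-\alpha}\gamma_\alpha=0$ and $\gamma_{-\alpha}\gamma_{-\alpha'}\gamma_{-\alpha}=0$.

By Lemma \ref{raise}(1), $\cP(Y)=0$ implies $\cP(Y')=0$. So it suffices to find one $T$-Poisson subvariety $Y$ with $\cP(Y)=0$. Let $X$ be $G$, $G/U$ or $G/B$. The image $Y_0$ of $T$ in $X$ is $T$-Poisson, because $\pist$ vanishes on $T$.

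For $X=G$ take $Y=\overline{U_\alpha U_{-\alpha}Y_0}$. For the other two spaces, let $\alpha'$ be a simple root adjacent to $\alpha$ and take $Y=\overline{U_{-\alpha}U_{-\alpha'}U_{-\alpha}Y_0}$. Each factor raises the dimension, in the second case because $s_\alpha s_{\alpha'}s_\alpha$ is reduced. Repeated use of Lemma \ref{raise}(1) gives $\cP(Y)=0$.\qed

\subsection{Proof of Theorem C}
We use the following result of Brion \cite[Theorem 1]{Br}, valid in any characteristic: a subvariety of a flag variety whose cycle class is a sum of distinct Schubert classes is normal and Cohen--Macaulay.

For a $T$-Poisson subvariety $Y$, let $\widehat Y$ be its preimage under the smooth map $G\to X$. It is irreducible, by induction on the codimension. Indeed, in the notation of Lemma \ref{raise}(2), the preimage $\widehat{Y^\circ}$ is dense in $\widehat Y$, and $\Aff^1\times\widehat{Y^\circ}$ is open in $\widehat{Y'}$.

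Regard $T\backslash G$ as the open $G$-orbit in the flag variety $\cB=B\backslash G\times B_-\backslash G$ of $G\times G$. Let $Z_Y$ be the closure of $T\backslash\widehat Y$ in $\cB$. The maps from $\widehat Y$ to $Y$ and to $T\backslash\widehat Y$ are smooth and surjective. So it suffices to show that Brion's theorem applies to $Z_Y$.

The simple roots of $G\times G$ give $\mathbb P^1$-fibrations $q_\beta$ of $\cB$. We index them by $\beta\in\pm\Gamma$, so that $q_\beta$ restricts to $T\backslash G\to TU_\beta\backslash G$. Let $\Delta_\beta=q_\beta^*q_{\beta*}$ on the Chow group. If $Y$ is $U_\beta$-stable, then $\Delta_\beta[Z_Y]=0$. Otherwise, the map $T\backslash\widehat Y\to TU_\beta\backslash\widehat{Y'}$ is birational, because its base change to $\widehat{Y'}$ is the birational map $U_\beta\times\widehat Y\to\widehat{Y'}$. In this case $\Delta_\beta[Z_Y]=[Z_{Y'}]$.

Hence, if $Y$ has codimension $m$, every product of $m$ operators $\Delta_\beta$ sends $[Z_Y]$ to $0$ or to $[\cB]$. For each Schubert class of codimension $m$, the product along a suitable reduced word sends this class to $[\cB]$ and kills the other Schubert classes of codimension $m$. So all the coefficients of $[Z_Y]$ are $0$ or $1$.\qed

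\section{Two-forms fixed by the Cartier operator}

\subsection{Differential forms in positive characteristic}\label{forms}
For a commutative $k$-algebra $A$, the inverse Cartier operator is the ring homomorphism $C^{-1}:\Omega_A^\bullet\to H^\bullet_{\rm dR}(A)$ with $C^{-1}(f)=f^p$ and $C^{-1}(df)=[f^{p-1}df]$. It is functorial in $A$, and it is bijective when $A$ is a localization of a smooth algebra \cite[Theorem 7.2]{Kz}. Put
\[
\wp=C^{-1}-1:\ \Omega_A^2\longrightarrow\Omega_A^2/d\Omega_A^1 .
\]
This map is additive, kills the forms $d\log f\wedge d\log g$, and satisfies $d\circ\wp=-d$. Theorem D asserts that $\wp\,c(x,y)=0$.

Let $A_n=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. The module $\Omega^1_{A_n}$ is free on the $dx_i$, and $H^\bullet_{\rm dR}(A_n)$ is the exterior algebra over $k$ on the classes $[x_i^{p-1}dx_i]$. An endomorphism of $\Spec A_n$ which is bijective on the tangent space is an automorphism. The Frobenius neighbourhood of a smooth point of an $n$-dimensional variety is isomorphic to $\Spec A_n$. Closed subgroup schemes $L\subset D_1$ correspond to restricted subalgebras $\fl\subset\fd$, and $L\cong\Spec A_{\dim\fl}$ as a scheme \cite[II, \S7]{DG}.

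We also recall from \cite[\S1.3]{BK} how a section $s$ of $\omega_Y^{1-p}$ on a non-singular variety $Y$ defines a map $\Phi_s:F_*\cO_Y\to\cO_Y$. In local coordinates at a point, write $s=g\,(dx_1\wedge\dots\wedge dx_n)^{1-p}$. Then
\begin{equation}\label{trace}
\Phi_s(f)=\Tr(fg),\qquad \Tr\Big(\sum_ac_ax^a\Big)=\sum_b\big(c_{pb+(p-1,\dots,p-1)}\big)^{1/p}x^b .
\end{equation}
We put $\phi_\sigma=\Phi_{\sigma^{p-1}}$. If $\omega=\sigma^{-1}$ is the dual rational volume form, then $\phi_\sigma(f)\,\omega=C(f\omega)$, where $C$ is the Cartier operator. In particular, suppose that $\sigma(y)\ne0$. Then $\phi_\sigma(1)$ is non-zero at $y$ if and only if $\omega$ is not exact on the Frobenius neighbourhood of $y$.

\subsection{A central extension}
In the rest of this section $D$ is any quadratic group, with opposite Borel subgroups $B_D,B_D^-$ and maximal torus $T_D=B_D\cap B_D^-$. The invariance of the form gives the cocycle identity
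\[
c(x,y)+c(xy,z)=c(x,yz)+c(y,z).
\]

\begin{lemma}\label{split}
For every field $K\supset k$ there is a map $\Xi:D(K)\to\Omega_K^2/d\Omega_K^1$ which vanishes on $B_D(K)$ and on $B_D^-(K)$, and satisfies
\[
\Xi(xy)=\Xi(x)+\Xi(y)+\wp\,c(x,y).
\]
\end{lemma}

\begin{proof}
The rule $(x,m)(y,m')=(xy,m+m'+\wp\,c(x,y))$ makes $D(K)\times\Omega_K^2/d\Omega_K^1$ a group. Put $s(x)=(x,0)$ and $\mathbf B=B_D(K)$. We have $s(x)s(y)=s(xy)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $x$ or $y$ lies in $D(k)$. Then $c(x,y)=0$.
\item[(ii)] $x,y\in\mathbf B$. The form on $\fb_D$ factors through $\ft_D$, so $c(x,y)$ depends only on the $T_D$-components of $x$ and $y$. It is therefore an $\FF_p$-linear combination of forms $d\log f\wedge d\log g$.
\item[(iii)] $x,y\in D(k(a))$ for some $a\in K$. Then $c(x,y)=0$, since $\Omega^2_{k(a)}=0$.
\end{enumerate}

Let $N$ be the group of $k$-points of the normalizer of $T_D$, and put $\Sigma=s(\mathbf B)s(N)s(\mathbf B)$. By the Bruhat decomposition, $\Sigma\to D(K)$ is surjective. Suppose that $b_1nb_2=b_1'n'b_2'$. Then $n'\in nT_D(k)$, and by (i) we may assume $n'=n$. By (i) again, $s(b_1'^{-1}b_1)s(n)=s(n)s(b_2'b_2^{-1})$. By (ii), $s(b_1)s(n)s(b_2)=s(b_1')s(n)s(b_2')$. So $\Sigma$ is the graph of a map $\Xi$.

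We claim that $\Sigma$ is a subgroup. It contains the identity and is stable under left multiplication by $s(\mathbf B)$. It suffices to prove stability under $s(n_\delta)$, where $n_\delta\in N$ represents the reflection in a simple root $\delta$. Write $b\in\mathbf B$ as $b'u_\delta(a)$ with $n_\delta b'n_\delta^{-1}\in\mathbf B$. By (i) and (ii), for $n\in N$,
\[
s(n_\delta)s(b)s(n)=s(n_\delta b'n_\delta^{-1})\,s(n_\delta u_\delta(a)n).
\]
The last factor lies in $\Sigma$, by (iii) and the Bruhat decomposition of $D(k(a))$. This proves the claim, and with it the identity for $\Xi$. Finally, $\Sigma$ contains $s(\mathbf B)$ and its conjugates by $s(N)$, one of which is $s(B_D^-(K))$.
\end{proof}

Write the elements of the big cell of $D$ as $ub$, with $u$ in the unipotent radical of $B_D^-$ and $b\in B_D$. Then $\eta=c(u,b)$ is a regular $2$-form on the big cell.

\begin{lemma}\label{coboundary}
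For every $A$ and all $x,y\in D_1(A)$,
\[
\wp\,c(x,y)=\wp\big((xy)^*\eta\big)-\wp(x^*\eta)-\wp(y^*\eta).
\]
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $D\times D$ at the identity and $K$ its fraction field. By functoriality it suffices to prove the identity for the two projections $x,y\in D(\cO)$. Lemma \ref{split} gives $\Xi(z)=\wp(z^*\eta)$ for each $K$-point $z$ of the big cell, so the identity holds over $K$. The $\cO^p$-module $\Omega^2_\cO/d\Omega^1_\cO$ is an extension of $d\Omega^2_\cO\subset\Omega^3_\cO$ by $H^2_{\rm dR}(\cO)$. By Cartier's isomorphism it is torsion-free. So it embeds in its localization $\Omega^2_K/d\Omega^1_K$.
\end{proof}

\subsection{Proof of Theorem D}
By Lemma \ref{coboundary} it suffices to show that $\wp(\eta|_L)=0$ whenever $L\subset D_1$ has isotropic Lie algebra $\fl$. Put $\zeta=\wp(\eta|_L)$, and let $m,p_1,p_2:L\times L\to L$ be the multiplication and the projections. The Maurer--Cartan forms of $L$ take values in $\fl$, so $c$ vanishes on $L\times L$. Lemma \ref{coboundary} gives
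\begin{equation}\label{primitive}
m^*\zeta=p_1^*\zeta+p_2^*\zeta .
\end{equation}

The $3$-form $d\zeta$ satisfies the same identity. Contract that identity with a left-invariant vector field $v$ on the second factor, and restrict to $L\times\{e\}$. The result is $\iota_vd\zeta=0$. The left-invariant vector fields generate the tangent module of $L$, so $d\zeta=0$.

Thus $\zeta\in H^2_{\rm dR}(L)$. Write $\zeta=\sum_{i<j}\zeta_{ij}\,\epsilon_i\wedge\epsilon_j$ with $\zeta_{ij}\in k$, where $(\epsilon_i)$ is a basis of $H^1_{\rm dR}(L)$. The K\"unneth formula and restriction to the two factors give $m^*\epsilon_i=p_1^*\epsilon_i+p_2^*\epsilon_i$. The component of \eqref{primitive} in $H^1\otimes H^1$ now reads
\[
\sum_{i<j}\zeta_{ij}(\epsilon_i\otimes\epsilon_j-\epsilon_j\otimes\epsilon_i)=0 .
\]
Hence $\zeta=0$.\qed

\section{Frobenius splittings of $G/H$ via Poisson $T$-Pfaffians}

In \S\ref{restr} and \S\ref{reduce} the group $G$ is quadratic, and we use the notation of \S\ref{drinfeld}.

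\subsection{The case of restricted Drinfeld subalgebras}\label{restr}

\begin{proposition}\label{key}
Suppose that the Drinfeld subalgebras of $(X,\pi)$ are restricted. Then $\phi_\sigma(1)\ne0$ for every non-zero $\sigma\in\cP(X)$.
\end{proposition}

\begin{proof}
Fix $x\in X$ with $\sigma(x)\ne0$. Let $n=\dim X$, let $2r$ be the rank of $\pi$ at $x$, and put $\fl=\fl_x$. Let $L,G_1,G_1^*\subset D_1$ be the subgroup schemes with Lie algebras $\fl,\fg,j(\fg)$.

The map $G_1^*\times G_1\to D_1$, $(b,g)\mapsto b^{-1}g$, is bijective on tangent spaces, so it is an isomorphism. Write the inclusion $l:L\to D_1$ as $l=b^{-1}g$, with morphisms $b:L\to G_1^*$ and $g:L\to G_1$. Put $\psi=gx:L\to X$. The differential of $\psi$ at the identity is $\varpi_x|_\fl$, whose image is $\im\pi_x^\sharp$. After a linear change of coordinates on $L$, we find a closed subscheme $M=\Spec A\subset L$, with $A=A_{2r}$, whose tangent space maps isomorphically onto $\im\pi_x^\sharp$. Restrict $l,b,g,\psi$ to $M$. We pull back vector bundles on $X$ by $\psi$ and regard them as free $A$-modules. As $\Ad_l$ preserves $\fl\otimes A$,
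\begin{equation}\label{lpsi}
\fl_\psi=\Ad_g(\fl\otimes A)=\Ad_b(\fl\otimes A).
\end{equation}

\emph{Step 1: a symplectic form on $M$.} Define $a_i,\xi_i\in\fg\otimes A$ by
\[
a_i=\frac{\partial g}{\partial x_i}g^{-1},\qquad j(\xi_i)=-\frac{\partial b}{\partial x_i}b^{-1}.
\]
Differentiating $g=bl$ gives $a_i+j(\xi_i)=\Ad_b\big(\frac{\partial l}{\partial x_i}l^{-1}\big)\in\fl_\psi$. So there are covectors $\theta_i$ with $\xi_i=\rho_\psi^*\theta_i$ and
\[
v_i:=d\psi\Big(\frac{\partial}{\partial x_i}\Big)=\rho_\psi(a_i)=\pi^\sharp\theta_i .
\]
The form $\Omega=-c(b^{-1},g)$ has coefficients
\[
\Omega_{ij}=\tfrac12\big(\la\xi_j,a_i\ra_\fg-\la\xi_i,a_j\ra_\fg\big)=\pi(\theta_i,\theta_j).
\]
At the closed point the $v_i$ form a basis of $\im\pi_x^\sharp$, so the matrix $(\Omega_{ij})$ is invertible.

\emph{Step 2: comparison with $\pi$.} The kernel of $\pi_\psi^\sharp$ is isomorphic to $\fl_\psi\cap(j(\fg)\otimes A)$. Since $\Ad_b$ preserves $j(\fg)\otimes A$, formula \eqref{lpsi} shows that this is $\Ad_b((\fl\cap j(\fg))\otimes A)$, which is free of rank $n-2r$. By counting dimensions over $k$, the image of $\pi_\psi^\sharp$ is the free direct summand spanned by the $v_i$. Hence $\pi_\psi=\sum_{i<j}Q_{ij}v_i\wedge v_j$ for a skew-symmetric matrix $Q$. Evaluating on the $\theta_i$ gives the matrix identity $\Omega=\Omega^tQ\,\Omega$. Therefore
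\begin{equation}\label{pf}
\pi_\psi^{[r]}=\Pf(\Omega_{ij})^{-1}\,v_1\wedge\dots\wedge v_{2r}.
\end{equation}

\emph{Step 3: the form $\Omega^{[r]}=\Pf(\Omega_{ij})\,dx_1\wedge\dots\wedge dx_{2r}$ is not exact.} Theorem D applies to $b^{-1}\in G_1^*(A)$ and $g\in G_1(A)$, whose product lies in $L(A)$. It gives
\[
\Omega=\Omega_0+\sum_sdf_s\wedge df_s',\qquad\Omega_0=\sum_{i<j}\Omega_{ij}(0)^p(x_ix_j)^{p-1}dx_i\wedge dx_j ,
\]
for some $f_s,f'_s\in A$. Now $e^\Omega=e^{\Omega_0}\wedge\prod_s(1+df_s\wedge df_s')$, and $e^{\Omega_0}$ is closed. So $\Omega^{[r]}$ is cohomologous to
\[
\Omega_0^{[r]}=\Pf(\Omega_{ij}(0))^p\,(x_1\cdots x_{2r})^{p-1}dx_1\wedge\dots\wedge dx_{2r},
\]
whose class is non-zero.

\emph{Step 4: the torus directions.} Let $m=n-2r$. By Lemma \ref{basic}(1) there are cocharacters $\lambda_1,\dots,\lambda_m$ of $T$, with differentials $h_i$, such that the $\partial_{h_i}(x)$ span a complement of $\im\pi_x^\sharp$. As $\dim\cP(X)=1$, we may assume that $\sigma=\pi^{[r]}\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_m}$. The map
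\[
M\times\mu_p^m\to X,\qquad(y,t)\mapsto\lambda_1(t_1)\cdots\lambda_m(t_m)\psi(y),
\]
is bijective on tangent spaces. So it is an isomorphism onto the Frobenius neighbourhood of $x$. By \eqref{pf} and $T$-invariance, it pulls $\sigma^{-1}$ back to
\[
\Omega^{[r]}\wedge d\log t_1\wedge\dots\wedge d\log t_m .
\]
The form $d\log t$ is not exact on $\mu_p$. By Step 3 and the K\"unneth formula, the displayed form is not exact. So $\phi_\sigma(1)(x)\ne0$ by \S\ref{forms}.
\end{proof}

\subsection{Reduction to the restricted case}\label{reduce}
Drinfeld subalgebras need not be restricted. We now modify $\pi$ so that they become restricted, without changing the Pfaffian.

\begin{lemma}\label{normalizer}
Let $\fl\subset\fd$ be a Lagrangian subalgebra and $\fq$ its normalizer in $\fd$. Then $\fq^\perp=[\fl,\fl]$ is a restricted ideal of the restricted Lie algebra $\fq$. Moreover $\fq=\fq^\perp+\fc$, where $\fc\subset\fb_D$ is abelian and is spanned by elements $h$ with $h^{[p]}=h$.
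\end{lemma}

\begin{proof}
Normalizers are restricted. An element $v$ lies in $\fq$ if and only if $\la[v,\fl],\fl\ra_\fd=0$. So $\fq^\perp=[\fl,\fl]$, which is an ideal of $\fq$.

The image $E$ of $\fl\cap\fb_D$ in $\fb_D/\fb_D^\perp=\ft_D$ is Lagrangian. For a root $\delta$ of $D$ and $h\in\ft_D$ we have $\la h,h_\delta\ra_\fd=\delta(h)\la e_\delta,e_{-\delta}\ra_\fd$. If $\delta$ vanished on $E$, then $h_\delta\in E^\perp=E$, contradicting $\delta(h_\delta)=2$. So there is $y\in\fl\cap\fb_D$ whose image $y_0\in\ft_D$ is killed by no root.

The orbit of $y_0$ under the unipotent radical of $B_D$ is open and closed in $y_0+\fb_D^\perp$, so $y=\Ad_uy_0$ for some $u\in B_D$. Thus $\ad y$ is diagonalizable, with kernel $\Ad_u\ft_D$. Put $\fc=\fq\cap\Ad_u\ft_D$. Then
\[
\fq=\fc+[y,[y,\fq]]\subset\fc+[\fl,\fl].
\]
As a restricted subalgebra of the Lie algebra of a torus, $\fc$ is spanned by elements with $h^{[p]}=h$.

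It remains to show that $\fq^\perp$ is restricted. Put $q(v)=\la v,v\ra_\fd$. We have
\begin{equation}\label{qp}
q(v^{[p]})=q(v)^p,\qquad v\in\fd .
\end{equation}
Indeed, this holds on $\ft_D$ because $D$ is quadratic, and the conjugates of $\ft_D$ are dense because $D\times\ft_D\to\fd$ is smooth at $(e,y_0)$. Let $v\in\fq^\perp$, and let $h\in\fc$ satisfy $h^{[p]}=h$. By Jacobson's formula, $(v+h)^{[p]}\equiv v^{[p]}+h$ modulo $\fq^\perp$. So \eqref{qp} gives
\[
q(v^{[p]}+h)=q(v+h)^p=q(h)^p=q(h),\qquad q(v^{[p]})=0 .
\]
Hence $v^{[p]}$ is orthogonal to $\fc$. It lies in $\fq$, so it is also orthogonal to $\fq^\perp$. Thus $v^{[p]}\in\fq^\perp$.
\end{proof}

\begin{proposition}\label{modify}
Suppose that $H$ is connected. There is a Poisson structure $\pi'$ which makes $X$ a Poisson homogeneous space with restricted Drinfeld subalgebras, and such that $\cP(X,\pi')=\cP(X,\pi)$.
\end{proposition}

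\begin{proof}
By Lemma \ref{open} we may choose the base point $x_0=eH$ so that $\fl=\fl_{x_0}$ satisfies $\fl+\fb_D=\fd$. Let $\fq$ be the normalizer of $\fl$, and put $\fs=\fq/\fq^\perp$. By Lemma \ref{normalizer}, $\fs$ is an abelian restricted Lie algebra, and $\fs_0=\{s:s^{[p]}=s\}$ is an $\FF_p$-form of $\fs$. The restricted subspaces of $\fs$ are those defined over $\FF_p$. By \eqref{qp}, the induced non-degenerate form on $\fs$ is defined over $\FF_p$. The connected group $H$ preserves the finite set $\fs_0$, so it acts trivially on $\fs$.

Let $E_0\subset E_1$ be the images of $\fh$ and $\fq\cap\fg$ in $\fs$. Both are defined over $\FF_p$, and $E_1$ is Lagrangian. Choose a Lagrangian complement, defined over $\FF_p$, of $E_1/E_0$ in $E_0^\perp/E_0$, and let $\fl'$ be its preimage in $\fq$. Then $\fl'$ is an $H$-stable restricted Lagrangian subalgebra of $\fd$. An element of $\fl'\cap\fg$ has image in $E_0$, so it lies in $\fh+\fq^\perp\subset\fl$. Hence $\fl'\cap\fg=\fh$. Let $\pi'$ be the Poisson structure attached to $\fl'$ by Lemma \ref{dr}.

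For $x\in X$, let $\fq_x$ be the normalizer of $\fl_x$. Put $\fa_x=\rho_x(\fq_x\cap\fg)$, and let $\fa_x^0\subset T_x^*X$ be its annihilator. Both $\fl_x$ and $\fl'_x$ lie in $\fq_x$, so $(\pi-\pi')_x^\sharp$ has image in $\fa_x$. By skew-symmetry it vanishes on $\fa_x^0$.

Now $\fa_x$ is the kernel of the differential of the map $x\mapsto\fl_x$ from $X$ to the Grassmannian. Let $\mathcal F$ be the set of pull-backs of local functions under this map. Their differentials span $\fa_x^0$. So each $f\in\mathcal F$ has the same Hamiltonian vector field $V_f$ for $\pi$ and for $\pi'$.

An element $a+j(\rho_{x_0}^*\theta)$ of $\fq^\perp\subset\fl$ is orthogonal to $\fq\cap\fg$, so $\theta\in\fa^0_{x_0}$. By Lemma \ref{normalizer}, $\fq^\perp+\fb_D=\fq+\fb_D=\fd$. Applying $\varpi_{x_0}$, we get
\[
\pi^\sharp(\fa^0_{x_0})+\rho_{x_0}(\ft)=T_{x_0}X .
\]
So the fields $V_f$ for $f\in\mathcal F$ and $\partial_h$ for $h\in\ft$ span the tangent bundle near $x_0$. By Lemma \ref{basic}(2) they preserve generators $\sigma$ and $\sigma'$ of the lines $\cP(X,\pi)$ and $\cP(X,\pi')$. Thus $d(\sigma/\sigma')=0$, and Lemma \ref{ratio} finishes the proof.
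\end{proof}

\subsection{Proof of Theorem E}
We return to a group $G$ satisfying $(*)$. Let $\sigma$ be a Poisson $T$-Pfaffian of $X$ and put $\kappa=\phi_\sigma(1)$.

(1) We first show that $\kappa\ne0$. By \eqref{trace}, $\phi_{\sigma_S\wedge\sigma}(1)=\kappa$ for any torus $S$. So by Lemma \ref{enlarge} we may assume that $G$ is quadratic. Pulling back along the \'etale map $G/H^0\to G/H$, we may assume that $H$ is connected. Then $\kappa\ne0$ by Propositions \ref{modify} and \ref{key}.

Let $\beta\in\pm\Gamma$. By Lemma \ref{linear},
\begin{equation}\label{canonical}
u_\beta(z)_*\,\sigma^{p-1}=\sum_{i=0}^{p-1}z^is_i
\end{equation}
for some sections $s_i$ of $\omega_X^{1-p}$. Hence, for $x\in X$,
\[
\kappa(u_\beta(-z)x)^p=\sum_{i=0}^{p-1}z^i\,\Phi_{s_i}(1)(x)^p .
\]
The left side is a polynomial in $z^p$, so both sides are constant in $z$. Thus $\kappa$ is invariant under $T$ and all $U_\beta$, and it is a non-zero constant. We scale $\sigma$ so that $\kappa=1$. Formula \eqref{canonical} and $T$-invariance are the definition of a canonical splitting \cite[\S4.1]{BK}, for both $B$ and $B_-$.

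(3) We show by induction on the codimension that for each $T$-Poisson subvariety $Y$ there is $\sigma_Y\in\cP(Y)$ with
\begin{equation}\label{restrict}
\phi_\sigma(f)|_Y=\phi_{\sigma_Y}(f|_Y)\qquad\text{for all }f\in\cO_{X,Y}.
\end{equation}
Take $\sigma_X=\sigma$. For $Y\ne X$ choose $Y'$ as in Lemma \ref{raise}. By \eqref{PY}, on the open subset $\Aff^1\times Y^\circ$ of $Y'$ we have $\sigma_{Y'}=z\frac{\partial}{\partial z}\wedge\sigma_Y$ for some $\sigma_Y\in\cP(Y)$. For a local function $f$ on $Y^\circ$, formula \eqref{trace} gives
\[
\phi_{\sigma_{Y'}}(z^if)=\begin{cases}z^{i/p}\,\phi_{\sigma_Y}(f)&\text{if }p\mid i,\\0&\text{otherwise.}\end{cases}
\]
So $\phi_{\sigma_{Y'}}$ preserves the ideal $(z)$ and induces $\phi_{\sigma_Y}$ on $Y^\circ$. This proves \eqref{restrict}. It follows that $Y$ is compatibly split, and that the induced splitting is $\phi_{\sigma_Y}$ on $Y_{\rm reg}$.

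(2) We have just seen that $T$-Poisson subvarieties are compatibly split. The converse is \cite[Theorem D]{PY}, and we give a short proof. Let $Y$ be compatibly split, with ideal sheaf $I$. A Frobenius splitting has only finitely many compatibly split subvarieties \cite{KM}. The connected group $T$ preserves $\phi_\sigma$ and permutes them, so $Y$ is $T$-stable.

Let $V$ be a local Hamiltonian vector field and $\omega=\sigma^{-1}$. By Lemma \ref{basic}(2), $V(f)\,\omega=d(f\iota_V\omega)$ for every local function $f$. Hence $\phi_\sigma\circ V=0$. For $f\in I$ and $g=V(f)$ we obtain
\[
g=\phi_\sigma(g^p)=\phi_\sigma\big(g^{p-1}V(f)\big)=-\phi_\sigma\big(f\,V(g^{p-1})\big)\in I .
\]
So $I$ is a Poisson ideal.\qed

\end{document}
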